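\documentclass[12pt, a4paper]{amsart}

\usepackage[hmargin=32mm, vmargin=27mm, includefoot, twoside]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor={red},citecolor={blue}]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\dc}{d}

\begin{document}

\renewcommand{\proofname}{{\bf Proof}}

\title[A short proof of hyperfiniteness of boundary actions]{A short proof of the hyperfiniteness of boundary actions of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Marquis and Sabok that boundary actions of finitely generated hyperbolic groups are hyperfinite. Its geometric part consists of two applications of the four-point inequality, and involves no geodesic rays.
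\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A Borel action of a countable group partitions the underlying space into orbits, and one would like to know how complicated this partition is. Near the bottom of the scale are the \textbf{hyperfinite} actions, whose orbit equivalence relation is the union of an increasing sequence of Borel equivalence relations with finite classes. By the work of Slaman--Steel \cite{SS88} and Weiss \cite{Wei84}, these are the actions having the same orbits as a single Borel automorphism. If one is allowed to discard a null set, hyperfiniteness follows from amenability of the relation \cite{CFW81}. Proving it on the whole space usually requires a construction adapted to the action.

A natural family of examples comes from the hyperbolic groups of Gromov \cite{Gro87}. Such a group $G$ acts by homeomorphisms on a compact metrisable space $\partial G$, its \textbf{Gromov boundary}, and Adams \cite{Ada94} showed that this action is hyperfinite off a null set for every quasi-invariant probability measure. The Borel statement was obtained for free groups by Dougherty, Jackson and Kechris \cite{DJK94}, and for cubulated hyperbolic groups by Huang, Sabok and Shinko \cite{HSS20}. The latter proof rests on a property of geodesic ray bundles that can fail in Cayley graphs of hyperbolic groups \cite{Tou18}. Marquis and Sabok used the horoboundary to find better-behaved subsets of these bundles, and thereby settled the general case.

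\begin{thmintro}[{\cite[Theorem~A]{MS20}}]\label{thmintro:main}
For any finitely generated hyperbolic group $G$, the orbit equivalence relation of the action of $G$ on $\partial G$ is hyperfinite.
\end{thmintro}

The simplest earlier proof that we know of is due to Naryshkin and Vaccaro \cite{NV23}, who also show that the action has finite Borel asymptotic dimension (a refinement that we do not consider here). They code a boundary point by the lexicographically least geodesic ray pointing to it. This ray exists by compactness, and the coding is Borel by a theorem on Borel sets with compact sections \cite[Theorem~28.8]{Kec95}. Combining the fellow-travelling of asymptotic rays with an exchange property of least rays, they show that each orbit meets only finitely many tail classes of codes. They conclude by quoting the hyperfiniteness of tail equivalence \cite[Corollary~8.2]{DJK94} and the stability of hyperfiniteness under finite index extensions \cite[Proposition~1.3(vii)]{JKL02}.

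In this paper we give a simpler proof. We keep from \cite{NV23} the idea of looking for a tail equivalence relation of finite index, but we dispense with the rays, and hence with their selection, their coding and their comparison. Instead, we attach to each $\eta\in\partial G$ a single group element $\sigma(\eta)$ of bounded length that makes definite progress towards $\eta$, and we consider the map $f(\eta)=\sigma(\eta)^{-1}\eta$. Any such choice will do, and a finite open cover of $\partial G$ provides a Borel one. To count the tail classes of $f$ in an orbit, we represent them by elements of $G$ that are as close together as possible. Pushing the element furthest from $\eta$ towards $\eta$ then shows that they all lie in a ball of fixed radius (Proposition~\ref{prop:finite}).

This is done in \S\ref{sec:hyperbolicity}, and a reader willing to use the two results quoted in \cite{NV23} may stop there. In \S\ref{sec:endgame} we do without them, and write down the finite equivalence relations explicitly. The complete proof thus relies only on the textbook facts (H1) and (H2) below. It uses no uniformisation or reflection theorem, no earlier hyperfiniteness result, and no splitting of $\partial G$ into smooth and non-smooth parts.

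Several ingredients are borrowed from other settings. Pushing the furthest point of a finite set towards a base point is the device by which Rips proved the contractibility of his complex (see \cite{Gro87} and \cite[Proposition~III.$\Gamma$.3.23]{BH99}); our observation is that, with the base point near infinity, it counts tail classes. Boundary maps given piecewise by group elements go back to Bowen and Series \cite{BS79}, and a similar map on horofunctions is studied in \cite{CP01}. Finally, \S\ref{sec:endgame} claims no new idea: it is a condensed form of the arguments behind \cite[Theorems~5.1 and~8.1]{DJK94} and \cite[Proposition~1.3(vii)]{JKL02}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Cayley graphs}
We fix a hyperbolic group $G$, with neutral element $e$, and a finite symmetric generating set. Let $\dc$ be the path metric of the corresponding Cayley graph; it is a left-invariant, integer-valued metric on $G$. We write $|g|:=\dc(e,g)$, and for $r\in\NN=\{0,1,\dots\}$ we let $B_r$ denote the finite set $\{g\in G \ | \ |g|\leq r\}$. We also fix an enumeration of $G$, so that every nonempty subset of $G$ has a first element.

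\subsection{Hyperbolicity}
We use two standard facts. The first is Gromov's \textbf{four-point inequality}, which is one of the equivalent definitions of hyperbolicity \cite[III.H.1.20--1.22]{BH99}.
\begin{itemize}
\item[(H1)] There is $\delta\in\NN$ such that for all $w,x,y,z\in G$,
$$\dc(w,x)+\dc(y,z)\leq\max\{\dc(w,y)+\dc(x,z),\ \dc(w,z)+\dc(x,y)\}+2\delta.$$
\end{itemize}
The second is part of the usual description of the boundary in terms of the \textbf{Gromov product} $(z|v):=\frac12(|z|+|v|-\dc(z,v))$ (see \cite[\S III.H.3]{BH99}).
\begin{itemize}
\item[(H2)] The space $G\cup\partial G$ is compact and metrisable, $G$ is dense in it, and left multiplication extends to an action of $G$ on it by homeomorphisms. Moreover, $(z|v)\to\infty$ when $z,v\in G$ tend to the same point of $\partial G$.
\end{itemize}
We fix $\delta$ as in (H1), and set
$$L:=4\delta+1\quad\textrm{and}\quad D:=L+2\delta.$$
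A property is said to hold \textbf{for all $z$ near} $\eta\in\partial G$ if there is an open neighbourhood $V$ of $\eta$ in $G\cup\partial G$ such that it holds for all $z\in V\cap G$.

\subsection{Descriptive set theory}
All that we need is that sets defined from Borel conditions by countable quantifiers are Borel, and that Borel maps are closed under composition, under definition by countably many Borel cases and, for real-valued maps, under $\liminf$.

Let $(V_k)_{k\geq 1}$ be a base for the topology of $\partial G$. Since the $V_k$ separate points, the map
$$\iota\co\partial G\to[0,1]:\eta\mapsto\sum_{k:\,\eta\in V_k}3^{-k}$$
is a Borel injection. We will use it to make choices.

\section{Consequences of hyperbolicity}\label{sec:hyperbolicity}

\begin{lemma}\label{lemma:step}
There is a Borel map $\sigma\co\partial G\to B_L$ such that for each $\eta\in\partial G$,
$$\dc(\sigma(\eta),z)\leq|z|-2\delta-1\quad\textrm{for all $z$ near $\eta$.}$$
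\end{lemma}
\begin{proof}
For $t\in B_L$, let $U_t$ be the set of $\eta\in\partial G$ such that $\dc(t,z)\leq |z|-2\delta-1$ for all $z$ near $\eta$. These sets are open by definition. It suffices to show that they cover $\partial G$, as we may then let $\sigma(\eta)$ be the first $t$ with $\eta\in U_t$.

Let $\eta\in\partial G$. By (H2), it has an open neighbourhood $V$ such that
$$\dc(z,v)\leq|z|+|v|-2L\quad\textrm{for all $z,v\in V\cap G$.}$$
Fix $v\in V\cap G$. Taking $z=v$ shows that $|v|\geq L$, so a geodesic from $e$ to $v$ contains a vertex $t$ with $|t|=L$ and $\dc(t,v)=|v|-L$. For all $z\in V\cap G$, (H1) yields
\begin{align*}
\dc(t,z)+|v|&\leq\max\{|t|+\dc(z,v),\ \dc(t,v)+|z|\}+2\delta\\
&\leq|z|+|v|-L+2\delta.
\end{align*}
As $L=4\delta+1$, this shows that $\eta\in U_t$.
\end{proof}

\begin{definition}
Fix $\sigma$ as in Lemma~\ref{lemma:step}, and consider the Borel map
$$f\co\partial G\to\partial G:\eta\mapsto\sigma(\eta)^{-1}\eta.$$
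Call $\eta,\theta\in\partial G$ \textbf{tail equivalent} if $f^k(\eta)=f^l(\theta)$ for some $k,l\in\NN$. This is an equivalence relation, and each of its classes, called a \textbf{tail class}, is contained in a $G$-orbit.
\end{definition}

\begin{example}
For a free group with its standard generators, one can take $\delta=0$. Boundary points are infinite reduced words, $\sigma(\eta)$ is the first letter of $\eta$, and $f$ erases that letter. In this case each orbit is a single tail class.
\end{example}

\begin{prop}\label{prop:finite}
Each $G$-orbit in $\partial G$ contains at most $\#B_D$ tail classes.
\end{prop}
\begin{proof}
Let $C_1,\dots,C_m$ be distinct tail classes contained in an orbit $G\eta$. Among all tuples $(x_1,\dots,x_m)\in G^m$ with $x_i^{-1}\eta\in C_i$ for each $i$, choose one that minimises the natural number
\begin{equation}\label{eqn:sum}
\sum_{i<j}\max\{D,\ \dc(x_i,x_j)\}.
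\end{equation}
The $x_i$ are distinct, so it is enough to show that they lie in a ball of radius $D$.

Set $x_i':=x_i\,\sigma(x_i^{-1}\eta)$. Then $\dc(x_i',x_i)\leq L$ and $(x_i')^{-1}\eta=f(x_i^{-1}\eta)\in C_i$. When $z\in G$ tends to $\eta$, the point $x_i^{-1}z$ tends to $x_i^{-1}\eta$. Hence Lemma~\ref{lemma:step} and the left-invariance of $\dc$ provide some $z\in G$ such that
\begin{equation}\label{eqn:progress}
\dc(x_i',z)\leq\dc(x_i,z)-2\delta-1\quad\textrm{for all $i=1,\dots,m$.}
\end{equation}
After renumbering, we may assume that $\dc(x_j,z)\leq\dc(x_1,z)$ for all $j$. By (H1),
$$\dc(x_1',x_j)+\dc(x_1,z)\leq\max\{\dc(x_1',x_1)+\dc(x_j,z),\ \dc(x_1',z)+\dc(x_1,x_j)\}+2\delta.$$
Subtracting $\dc(x_1,z)$ and using (\ref{eqn:progress}), we obtain
$$\dc(x_1',x_j)\leq\max\{D,\ \dc(x_1,x_j)-1\}\quad\textrm{for all $j>1$.}$$
Thus replacing $x_1$ with $x_1'$ increases no term of (\ref{eqn:sum}), and it strictly decreases the term indexed by $(1,j)$ if $\dc(x_1,x_j)>D$. By minimality, $\dc(x_1,x_j)\leq D$ for all $j$.
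\end{proof}

\section{Endgame}\label{sec:endgame}

To deduce Theorem~\ref{thmintro:main} from Proposition~\ref{prop:finite}, we construct a sequence of maps that eventually identifies any two points of a tail class, and then a sequence that does the same for any two points of an orbit.

\begin{lemma}\label{lemma:tail}
There are Borel maps $q_n\co\partial G\to\partial G$ \textup{(}$n\geq 1$\textup{)} with $q_n(\eta)\in G\eta$ such that if $\eta$ and $\theta$ are tail equivalent, then $q_n(\eta)=q_n(\theta)$ for all large enough $n$.
\end{lemma}
\begin{proof}
Consider the Borel function
$$u(\eta):=\Big|\iota(\eta)-\liminf_{k\to\infty}\iota(f^k(\eta))\Big|.$$
The $\liminf$ in this formula is constant on each tail class. Hence $\liminf_k u(f^k(\eta))=0$ for all $\eta$, and, as $\iota$ is injective, $u$ vanishes at no more than one point of each tail class.

Let $q_n(\eta)$ be the first term of the sequence $\eta,f(\eta),f^2(\eta),\dots$ at which $0<u<1/n$. If there is no such term, then $u$ vanishes at some term, and we let $q_n(\eta)$ be that point. The map $q_n$ is defined by countably many Borel cases, so it is Borel.

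Given $\eta$, the condition $0<u(\eta)<1/n$ fails for all large enough $n$. For such $n$ we have $q_n(\eta)=q_n(f(\eta))$: either both are the first term of $f(\eta),f^2(\eta),\dots$ at which $0<u<1/n$, or both are the unique zero of $u$ in the tail class of $\eta$. By induction, for each $k$ we have $q_n(\eta)=q_n(f^k(\eta))$ for all large enough $n$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:orbit}
There are Borel maps $p_n\co\partial G\to\partial G$ \textup{(}$n\geq 1$\textup{)} with $p_n(\eta)\in G\eta$ such that if $G\eta=G\theta$, then $p_n(\eta)=p_n(\theta)$ for all large enough $n$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:finite}, there is a least $r(\eta)\in\NN$ such that the finite set $A(\eta):=B_{r(\eta)}\,\eta$ meets every tail class in $G\eta$. The function $r$ is Borel, since
$$r(\eta)\leq s\iff\forall g\in G\ \exists h\in B_s\ \exists k,l\in\NN\ \ f^k(g\eta)=f^l(h\eta).$$
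Let $p_n(\eta)$ be the point of $q_n(A(\eta))$ at which $\iota$ is smallest. In other words, $p_n(\eta)=q_n(h\eta)$ for the first $h\in B_{r(\eta)}$ that minimises $\iota(q_n(h\eta))$, so $p_n$ is Borel.

If $G\eta=G\theta$, then each point of $A(\eta)$ is tail equivalent to a point of $A(\theta)$, and vice versa. As both sets are finite, Lemma~\ref{lemma:tail} gives $q_n(A(\eta))=q_n(A(\theta))$, and hence $p_n(\eta)=p_n(\theta)$, for all large enough $n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thmintro:main}}]
Let $(p_n)_{n\geq1}$ be as in Lemma~\ref{lemma:orbit}, and let $p_0$ be the identity of $\partial G$. For $i\in\NN$, define the Borel function
$$\ell_i(\eta):=\min\{s\in\NN \ | \ p_i(\eta)\in B_s\,p_{i+1}(\eta)\}.$$
For $n\in\NN$, declare that $\eta\mathrel{F_n}\theta$ if
\begin{align*}
p_i(\eta)&=p_i(\theta)&&\textrm{for all $i\geq n$, and}\\
\max\{n,\ell_i(\eta)\}&=\max\{n,\ell_i(\theta)\}&&\textrm{for all $i\in\NN$.}
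\end{align*}
Each $F_n$ is a Borel equivalence relation. Both conditions persist when $n$ increases, so $F_n\subseteq F_{n+1}$.

Suppose that $\eta\mathrel{F_n}\theta$, and set $R:=\sum_{i<n}\max\{n,\ell_i(\eta)\}$. Then $\sum_{i<n}\ell_i(\theta)\leq R$, whence
$$\theta=p_0(\theta)\in B_R\,p_n(\theta)=B_R\,p_n(\eta).$$
Since $R$ does not depend on $\theta$, the $F_n$-class of $\eta$ is a finite subset of $G\eta$.

Conversely, suppose that $G\eta=G\theta$. By Lemma~\ref{lemma:orbit}, there is some $N$ such that $p_i(\eta)=p_i(\theta)$, and hence also $\ell_i(\eta)=\ell_i(\theta)$, for all $i\geq N$. Then $\eta\mathrel{F_n}\theta$ for any $n\geq N$ that exceeds the finitely many numbers $\ell_i(\eta),\ell_i(\theta)$ with $i<N$.

The orbit equivalence relation is therefore the increasing union of the finite Borel equivalence relations $F_n$.
\end{proof}

\end{document}
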